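\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cload}{c^{*}_{k}}
\newcommand{\cpeel}{c^{\triangle}_{k}}
\newcommand{\iold}{i_{\mathrm{old}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Insertion Time of Random Walk Cuckoo Hashing\\ without Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walzer proved that random walk insertion fills a cuckoo hash table with $k\ge 3$ hash functions in expected linear time if the load factor is below the peeling threshold, even when the insertions run concurrently under an adversarial scheduler. His proof rests on a detailed study of the peeling process on random hypergraphs.

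We give a short proof that does not analyse peeling at all. It bounds the time until $s$ distinct keys have moved, by induction on $s$. The start and the step of the induction are one counting argument each.

The proof also gives more: it works for all load factors below the load threshold, which is about $0.918$ for $k=3$, against $0.818$ for peeling. This range was known for sequential insertions through a much longer argument of Bell and Frieze. For concurrent insertions it appears to be new.
\end{abstract}

\section{Introduction}

\para{Cuckoo Hashing Basics.}
A cuckoo hash table \cite{PR04,FPSS05} stores $m$ keys in $n$ buckets of capacity one. A key $x$ must reside in one of the buckets of $N(x):=\{h_1(x),\dots,h_k(x)\}$, where $k$ is a constant and all hash values are independent and uniformly random. For a set $S$ of keys we write $N(S):=\bigcup_{x\in S}N(x)$. A \emph{placement} assigns the keys to distinct admissible buckets.

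The \emph{load threshold} $\cload$ is the supremum of all $c$ such that $\lfloor cn\rfloor$ keys have a placement with probability $1-o(1)$. Its value is known \cite{DGMMPR10,FP12,FM12}, but we only need this definition. The \emph{peeling threshold} $\cpeel$ \cite{Mol05} is the corresponding supremum for the property that all keys can be deleted one at a time, each having a bucket that is admissible for no other remaining key. These buckets form a placement, so $\cpeel\le\cload$.

\para{Cuckoo Insertions.}
Random walk insertion (RW) starts out holding the new key $x$, with $\iold=\bot$, and repeats the following step. It draws $i$ uniformly from $N(x)\setminus\{\iold\}$, swaps $x$ with the content of bucket $i$, and sets $\iold\gets i$. It stops when the swap hits an empty bucket. We call each step a \emph{move} of the key that enters the bucket.

In the parallel setting of \cite{Wal22}, each key is inserted by its own thread and swaps are atomic. A scheduler interleaves the threads as it likes. It may know the hash values and everything that has happened so far, but not future random choices.

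\para{Contribution.}
We give a short, self-contained proof of the following theorem.

\begin{theorem}\label{thm:main}
Fix $k\ge3$ and $\eps>0$, and let $m/n<\cload-\eps$. With probability $1-\Oh(n^{-1/5})$ the hash values are such that the following holds, with expectations taken over the choices of RW and of the scheduler.
\begin{enumerate}[label=(\roman*)]
\item Inserting the $m$ keys one after another with RW takes $\Oh(n)$ moves in expectation.
\item Inserting them in parallel takes $\Oh(n)$ moves in expectation in total, for every scheduler.
\end{enumerate}
The implied constants depend only on $k$ and $\eps$.
\end{theorem}

Walzer's main theorem \cite[Theorem~1]{Wal22} is this statement with $\cpeel$ in place of $\cload$ and failure probability $n^{-\Omega(1)}$. It is therefore a special case. Our only external tools are the inequalities of Chebyshev, Azuma--Hoeffding and McDiarmid.

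\para{Related Work and Comparison.}
Table~\ref{tab:related} lists the closest results. All of them cover every $k\ge3$.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
 & \cite{FPS13} & \cite{Wal22} & \cite{BF25} & here\\
\midrule
load factors below & $\cload$ & $\cpeel$ & $\cload$ & $\cload$\\
expected insertion time & $\log^{\Oh(1)}n$ & $\Oh(1)$ & $\Oh(1)$ & $\Oh(1)$\\
bound without amortisation & yes & no & yes & no\\
parallel insertions & no & yes & no & yes\\
\bottomrule
\end{tabular}
\caption{Guarantees for random walk insertion.}
\label{tab:related}
\end{table}

\begin{description}[leftmargin=1.5em]
\item[Fountoulakis, Panagiotou and Steger \cite{FPS13},] building on \cite{FMM11}, obtain polylogarithmic bounds from two properties of the hash values: small sets of keys expand strongly, and Hall's condition holds with slack. We use weak forms of the same two properties. They derive the second from an analysis of the $2$-core, whereas we deduce it from the definition of $\cload$ by a standard sprinkling argument.
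\item[Walzer \cite{Wal22}] bounds the moves of a key by a number of paths in a dependence graph defined by a random peeling. To count these paths he follows the peeling process in a continuous-time configuration model, with separate concentration arguments for its early and its late stage. We borrow his idea of counting moves per key, and our process is a variant of his random eviction process. Inequality~\eqref{eq:half} below is a deterministic relative of his recursion for the number of moves.
\item[Bell and Frieze \cite{BF25}] prove an $\Oh(1)$ expected bound for each single sequential insertion below $\cload$. This implies part~(i), with failure probability $o(1)$, and does not follow from our theorem. Their proof builds on \cite{FPS13} and controls the walk through a hierarchy of bad sets. It does not treat parallel insertions.
\end{description}

\para{Technical Overview.}
Let $T(s)$ be the worst-case expected number of moves until $s$ distinct keys have moved or all keys are placed. We want to bound $T(m+1)$. Randomness of the walk enters in one way only: a key that moves often sends at least roughly a $1/k$ share of its moves to each of its buckets. The rest follows from two observations.
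\begin{itemize}
\item \emph{A key accounts for at most about half of the arrivals at a bucket}, since it has to be evicted before it can return. In a long run of moves, summing over the buckets shows that the busy keys have at most about $k/2$ buckets per key. Small sets of keys have more than that. This gives $T(\delta n)=\Oh(n)$ for a constant $\delta>0$.
\item \emph{A run of moves hits no more buckets than it involves keys}, since each bucket that was hit holds a key that has moved. Any $s\ge\delta n$ keys have at least $s+2g$ buckets, for some $g=\Omega(n)$. If they keep moving they soon hit more than $s+g$ of them, which forces further keys to move. This gives $T(s+g)=\Oh(T(s))$.
\end{itemize}
A constant number of applications of the second bound finishes the proof. Two devices we use are familiar from other settings: drawing all random choices in advance, as in \cite{Wil96}, and cutting a sequence into phases with a given number of distinct items, as in paging \cite{FKLMSY91}.

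\para{Outline.}
Section~\ref{sec:process} reduces Theorem~\ref{thm:main} to a statement about the moves and a statement about the hash values. They are proved in Sections~\ref{sec:phases} and~\ref{sec:expansion}.

\section{Expansion and the Eviction Process}\label{sec:process}

\para{Expansion.}
For positive integers $a$ and $g$, call the hash values \emph{$(a,g)$-expanding} if every set $S$ of keys satisfies
\begin{align}
|N(S)|&\ge 0.6\,k\,|S| &&\text{if } |S|\le a, \tag{E1}\label{E1}\\
|N(S)|&\ge |S|+2g &&\text{if } |S|\ge a. \tag{E2}\label{E2}
\end{align}
The factor $0.6k$ is chosen to lie strictly between $k/2$ and $k-1$ for all $k\ge3$. Note that \eqref{E1} implies $|N(x)|\ge2$ for every key $x$.

\para{The Eviction Process.}
A \emph{state} consists of the contents of the table and a \emph{target} $d(x)\in N(x)$ for every key $x$. Keys that are not in the table are \emph{unplaced}. As long as there is an unplaced key, the scheduler selects one, say $x$, and $x$ \emph{moves}: it enters bucket $d(x)$, the previous occupant (if any) becomes unplaced, and $x$ draws a new target uniformly from $N(x)\setminus\{d(x)\}$. The scheduler may be randomised and may use the whole history, including the current targets.

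\begin{proposition}\label{prop:process}
Let $k\ge3$, $\gamma>0$ and $m\le n$. Fix hash values that are $(a,g)$-expanding for some $a\ge1$ and $g\ge\gamma n$. From every state and under every scheduler, the eviction process makes at most $Cn$ moves in expectation, where $C$ depends only on $k$ and $\gamma$.
\end{proposition}

\begin{proposition}\label{prop:expansion}
In the setting of Theorem~\ref{thm:main} there are integers $a,g=\Omega(n)$ such that the hash values are $(a,g)$-expanding with probability $1-\Oh(n^{-1/5})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sequential insertion is one particular schedule, so it suffices to prove~(ii). Fix hash values as in Proposition~\ref{prop:expansion}. By atomicity the swaps happen in some linear order. The unplaced keys are those held by unfinished threads, including threads that have not started.

The first destination of a key $x$ is uniform in $N(x)$. Whenever a thread draws a later destination for $x$, its variable $\iold$ is the bucket from which $x$ was evicted, that is, the previous destination of $x$. We may make each draw ahead of time: the first at the start, and every later one right after the preceding move of $x$. This does not change the distribution of the execution. It turns the execution into an eviction process that starts from the empty table with uniformly random targets, under a scheduler that ignores a target until the real thread would have drawn it. Now apply Proposition~\ref{prop:process}.
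\end{proof}

\section{Bounding the Number of Moves using Phases}\label{sec:phases}

In this section we prove Proposition~\ref{prop:process}. The hash values are fixed and $(a,g)$-expanding.

\para{Itineraries and Deficits.}
Consider the process from an arbitrary state. For each key $x$, generate in advance the infinite sequence $v_1=d(x),v_2,v_3,\dots$ of its successive targets, and reveal an entry to the scheduler only when it becomes the current target. The $i$-th move of $x$, if it happens, goes to $v_i$. The distribution of this \emph{itinerary} does not depend on the scheduler.

Let $y_{x,v}(b)$ be the number of $i\le b$ with $v_i=v$. The \emph{deficit} $\Delta_x\in[0,\infty]$ is the smallest number such that
\begin{equation}\label{eq:fair}
y_{x,v}(b)\ \ge\ \frac{0.9\,b}{k}-\Delta_x\qquad\text{for all $v\in N(x)$ and all $b\ge0$.}
\end{equation}
We write $\Delta:=\sum_x\Delta_x$.

\begin{lemma}\label{lem:deficit}
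There is a constant $\kappa=\kappa(k)$ such that $\E[\Delta]\le\kappa n$ for every starting state.
\end{lemma}

\begin{proof}
Fix $x$ and $v\in N(x)$, and let
\[
X_i:=\tfrac1k\,\one[v_i=v]+\tfrac{k-1}{k}\,\one[v_{i+1}=v]\ \in[0,1].
\]
If $v_i\ne v$, then $v_{i+1}=v$ with conditional probability at least $\frac1{k-1}$. So whether or not $v_i=v$, we have $\E[X_i\mid v_1,\dots,v_i]\ge\frac1k$. Also $X_1+\dots+X_b\le y_{x,v}(b)+1$.

The Azuma--Hoeffding inequality (see \cite{McD89}) says that a sum of $b$ variables in $[0,1]$, each with mean at least $p$ given the past, is at most $pb-t$ with probability at most $\exp(-2t^2/b)$. With $p=1/k$ and $t=0.1b/k$ we obtain, for $b\ge1$,
\[
\Pr\big[\,0.9b/k-y_{x,v}(b)\ge1\,\big]\le \e^{-b/(50k^2)}.
\]
Since $0.9b/k-y_{x,v}(b)$ never exceeds $b$, summing over $v$ and $b$ gives
\[
\E[\Delta_x]\le 1+k\sum_{b\ge1}b\,\e^{-b/(50k^2)}=:\kappa .
\]
There are at most $n$ keys, so the claim follows.
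\end{proof}

\para{Phases.}
For an integer $s\ge1$, an \emph{$s$-phase} is a run of consecutive moves that starts in a given state and ends as soon as $s$ distinct keys have moved in it, or no unplaced key is left. Let $T(s)$ be the supremum, over all starting states and schedulers, of the expected number of moves in an $s$-phase. In the next two proofs, deficits refer to the starting state of the phase under consideration.

\begin{lemma}\label{lem:start}
$T(a)\le(13+25k\kappa)\,n$.
\end{lemma}

\begin{proof}
Suppose an $a$-phase has at least $t$ moves, and consider its first $t$ moves. Let $M_x$ of them be made by key $x$, and let $Y_v$ of them go to bucket $v$. Thus $\sum_xM_x=\sum_vY_v=t$. Between two arrivals of $x$ at $v$, some other key must arrive at $v$ to evict $x$. Together with \eqref{eq:fair} this gives
\begin{equation}\label{eq:half}
\frac{0.9\,M_x}{k}-\Delta_x\ \le\ y_{x,v}(M_x)\ \le\ \frac{Y_v+1}{2}\qquad\text{for all $x$ and all $v\in N(x)$.}
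\end{equation}
Let $\mu_v:=\max\{M_x : v\in N(x)\}$, with $\mu_v=0$ if there is no such key. For each bucket apply \eqref{eq:half} to a key attaining this maximum, and sum over the buckets. Each key is used at most $k$ times, so
\[
\frac{0.9}{k}\sum_v\mu_v\ \le\ \frac{t+n}{2}+k\Delta .
\]
On the other hand, for $j\ge1$ the set $S_j:=\{x: M_x\ge j\}$ has at most $a$ elements, and $\mu_v\ge j$ holds exactly when $v\in N(S_j)$. By \eqref{E1},
\[
\sum_v\mu_v=\sum_{j\ge1}|N(S_j)|\ \ge\ 0.6k\sum_{j\ge1}|S_j|=0.6\,k\,t .
\]
Hence $0.54\,t\le (t+n)/2+k\Delta$, that is, $t\le12.5\,n+25k\Delta$. This bounds the length of the phase. Take expectations and use Lemma~\ref{lem:deficit}.
\end{proof}

\begin{lemma}\label{lem:step}
For every $s\ge a$ we have $T(s+g)\le\big(1+2k^2\kappa\,n/g\big)\,T(s)$.
\end{lemma}

\begin{proof}
Consider an $(s+g)$-phase, which we call the \emph{long phase}. Let $U$ be the set of buckets that are hit during it. At any moment of the long phase, the buckets hit so far hold distinct keys that have moved in it. Therefore $|U|\le s+g$.

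Call a key $x$ \emph{unlucky} if $N(x)\not\subseteq U$. Applying \eqref{eq:fair} to a bucket in $N(x)\setminus U$ shows that an unlucky key moves at most $k\Delta_x/0.9\le2k\Delta_x$ times in the long phase. So unlucky keys make at most $2k\Delta$ of its moves.

Starting at the beginning of the long phase, cut the execution into consecutive $s$-phases, called \emph{blocks}. Let $J$ be the number of blocks whose first move belongs to the long phase. Each of these blocks, except possibly the last, lies inside the long phase and moves a set $S$ of exactly $s$ keys. By \eqref{E2},
\[
|N(S)\setminus U|\ \ge\ (s+2g)-(s+g)=g,
\]
so at least $g/k$ keys of $S$ are unlucky. It follows that $(J-1)\,g/k\le2k\Delta$, and Lemma~\ref{lem:deficit} yields $\E[J]\le1+2k^2\kappa\,n/g$.

The first $J$ blocks cover the long phase. Whether $J\ge i$ is determined by the history up to the end of block $i-1$. Given that history, block $i$ is an $s$-phase from some state under some scheduler, so its expected length is at most $T(s)$. The expected length of the long phase is thus at most
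\[
\sum_{i\ge1}\Pr[J\ge i]\cdot T(s)=\E[J]\cdot T(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:process}]
Let $q:=\lceil1/\gamma\rceil$. Then $a+qg>n\ge m$, so an $(a+qg)$-phase ends only when all keys are placed. By Lemma~\ref{lem:start} and $q$ applications of Lemma~\ref{lem:step},
\[
T(a+qg)\le\big(1+2k^2\kappa/\gamma\big)^{q}\,(13+25k\kappa)\,n.\qedhere
\]
\end{proof}

\section{Expansion below the Load Threshold}\label{sec:expansion}

Property \eqref{E1} follows from the usual union bound. For \eqref{E2} we show that a violation would let a few additional keys overload the table while it is still below the threshold.

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
We may assume that $n$ is large. Note that $m\le n$, as $\cload\le1$.

\para{Small sets.}
Let $\beta:=0.6k$ and $a:=\lfloor\delta n\rfloor$, for a constant $\delta\in(0,1/\beta]$ chosen below. If a set of $s\le a$ keys violates \eqref{E1}, then its $ks$ hash values lie in some set of $u:=\lfloor\beta s\rfloor$ buckets. The function $z\mapsto(\e n/z)^z$ increases on $(0,n]$, so the probability that such a set of $s$ keys exists is at most
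\[
\binom ms\binom nu\Big(\frac un\Big)^{ks}
\le\Big(\frac{\e n}{s}\Big)^{s}\Big(\frac{\e n}{\beta s}\Big)^{\beta s}\Big(\frac{\beta s}{n}\Big)^{ks}
\le\Big(A\,\Big(\frac sn\Big)^{1/5}\Big)^{s}.
\]
Here $A:=\e^{1+\beta}\beta^{k-\beta}$, and we used $k-\beta-1\ge1/5$. Choose $\delta=\delta(k)$ so that $A\delta^{1/5}\le1/2$. Then \eqref{E1} fails with probability at most $\sum_{s\ge1}A\,(s/n)^{1/5}\,2^{1-s}=\Oh(n^{-1/5})$.

\para{Large sets.}
For the sake of the analysis, add $r:=\lfloor\eps n/2\rfloor$ extra keys with independent random hash values. Put
\[
\lambda:=r\,(a/n)^k=\Omega(n)\qquad\text{and}\qquad g:=\lfloor\lambda/4\rfloor .
\]
Let $Z$ be the least number of the $m+r$ keys that must be discarded so that the others have a placement. Since $m+r\le(\cload-\eps/2)\,n$, the definition of $\cload$ gives $\Pr[Z>0]=o(1)$, and so $\E[Z]=o(n)$.

McDiarmid's inequality \cite{McD89} says that a function of at most $n$ independent variables, which changes by at most $1$ when one variable changes, exceeds its mean by $t>0$ or more with probability at most $\exp(-2t^2/n)$. It applies to $Z$, with the $k$ hash values of each key as one variable. Hence $\Pr[Z>g]=\e^{-\Omega(n)}$.

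Now fix hash values of the original keys that violate \eqref{E2}, say $|S|\ge a$ and $|N(S)|<|S|+2g$. Choose a set $W\supseteq N(S)$ of $\max\{|S|,|N(S)|\}$ buckets. Then $a\le|W|<|S|+2g$. The number of extra keys $x$ with $N(x)\subseteq W$ is binomial with mean at least $\lambda\ge4g$. By Chebyshev's inequality it is at least $3g$ with probability at least $1/2$. In that case at least $|S|+3g>|W|+g$ keys have all their buckets in $W$, which forces $Z>g$. Therefore
\[
\Pr[\text{\eqref{E2} fails}]\le2\Pr[Z>g]=\e^{-\Omega(n)}.\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

The linear bound on the total insertion time follows from two expansion properties and two elementary facts about evictions. Neither peelability nor the order in which keys move plays a role.

The rule by which a key picks its next bucket is used only through Lemma~\ref{lem:deficit}. Theorem~\ref{thm:main} therefore also holds if an evicted key chooses uniformly from all of $N(x)$; take $X_i=\one[v_{i+1}=v]$ in the proof of that lemma. It holds as well if every key cycles through its buckets in a fixed order, since then $\Delta_x\le1$.

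The argument has limits. It is inherently amortised, and for fixed $k$ it gives $(1/\eps)^{\Oh(1/\eps)}$ moves per key, which is presumably far from the truth. A better dependence on $\eps$, and an extension to deletions and to larger buckets, are natural next steps.

\begin{thebibliography}{99}

\bibitem{BF25}
T.~Bell and A.~Frieze.
$O(1)$ expected insertion for random walk $d$-ary cuckoo hashing up to the load threshold.
arXiv:2401.14394, version of December 2025. Preliminary version in \emph{Proc.\ FOCS}, 2024.

\bibitem{DGMMPR10}
M.~Dietzfelbinger, A.~Goerdt, M.~Mitzenmacher, A.~Montanari, R.~Pagh and M.~Rink.
Tight thresholds for cuckoo hashing via XORSAT.
In \emph{Proc.\ ICALP}, 2010.

\bibitem{FKLMSY91}
A.~Fiat, R.~M.~Karp, M.~Luby, L.~A.~McGeoch, D.~D.~Sleator and N.~E.~Young.
Competitive paging algorithms.
\emph{J.\ Algorithms} 12(4), 1991.

\bibitem{FPSS05}
D.~Fotakis, R.~Pagh, P.~Sanders and P.~Spirakis.
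Space efficient hash tables with worst case constant access time.
\emph{Theory Comput.\ Syst.} 38(2), 2005.

\bibitem{FP12}
N.~Fountoulakis and K.~Panagiotou.
Sharp load thresholds for cuckoo hashing.
\emph{Random Struct.\ Algorithms} 41(3), 2012.

\bibitem{FPS13}
N.~Fountoulakis, K.~Panagiotou and A.~Steger.
On the insertion time of cuckoo hashing.
\emph{SIAM J.\ Comput.} 42(6), 2013. arXiv:1006.1231.

\bibitem{FM12}
A.~Frieze and P.~Melsted.
Maximum matchings in random bipartite graphs and the space utilization of cuckoo hash tables.
\emph{Random Struct.\ Algorithms} 41(3), 2012.

\bibitem{FMM11}
A.~Frieze, P.~Melsted and M.~Mitzenmacher.
An analysis of random-walk cuckoo hashing.
\emph{SIAM J.\ Comput.} 40(2), 2011.

\bibitem{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.

\bibitem{Mol05}
M.~Molloy.
Cores in random hypergraphs and Boolean formulas.
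\emph{Random Struct.\ Algorithms} 27(1), 2005.

\bibitem{PR04}
R.~Pagh and F.~F.~Rodler.
Cuckoo hashing.
\emph{J.\ Algorithms} 51(2), 2004.

\bibitem{Wal22}
S.~Walzer.
Insertion time of random walk cuckoo hashing below the peeling threshold.
In \emph{Proc.\ ESA}, LIPIcs 244, 87:1--87:11, 2022. Full version: arXiv:2202.05546.

\bibitem{Wil96}
D.~B.~Wilson.
Generating random spanning trees more quickly than the cover time.
In \emph{Proc.\ STOC}, 1996.

\end{thebibliography}

\end{document}
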